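\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{\sc Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\hB}{\widehat{\mathrm{B}}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MC}{\mathrm{MC}}

\title[Bar-cobar equivalences via lifting properties]{Bar-cobar equivalences in positive characteristic via lifting properties}
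\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M70, 18N40}
\keywords{Bar-cobar adjunctions, quasi-planar cooperads, Koszul duality, positive characteristic.}

\begin{document}

\begin{abstract}
Le Grignou and Roca i Lucio proved that, over any field, the bar-cobar adjunction and the complete bar-cobar adjunction of a quasi-planar cooperad are Quillen equivalences. We give a short proof of both results in the curved setting, including the existence of the model structures and the Barratt--Eccles comodule structure on which they rest. The two equivalences follow from one formal lifting argument. It needs no contracting homotopy on trees and no description of cofree coalgebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A conilpotent curved cooperad $\Co$ determines a dg operad $\Omega\Co$. The structures that they encode are compared by the bar-cobar adjunction and by the complete bar-cobar adjunction:
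\[
\Omega:\mathsf{curv}~\Co\text{-}\mathsf{cog}\rightleftarrows\mathsf{dg}~\Omega\Co\text{-}\mathsf{alg}:\BB~,
\qquad
\hO:\mathsf{dg}~\Omega\Co\text{-}\mathsf{cog}\rightleftarrows\mathsf{curv}~\Co\text{-}\mathsf{alg}^{\mathsf{comp}}:\hB~.
\]
When these are Quillen equivalences, the homotopy categories of $\Omega\Co$-algebras and of $\Omega\Co$-coalgebras can be described by $\infty$-morphisms.

\medskip

Results of this kind go back to V.~Hinich \cite{Hinich} for Lie algebras, and to K.~Lef\`evre-Hasegawa \cite{LH} and L.~Positselski \cite{Pos} for associative algebras. In characteristic zero, the operadic versions are due to B.~Vallette \cite{Val}, G.~Drummond-Cole and J.~Hirsh \cite{DCH}, and B.~Le Grignou \cite{LG}. The complete adjunction was treated by B.~Le Grignou and D.~Lejay \cite{LGL}. The assumption on the characteristic was removed by B.~Le Grignou and V.~Roca i Lucio \cite{LGR} for \textit{quasi-planar} cooperads. These are planar as graded cooperads, and their differential is planar up to a filtration (Definition \ref{def:qp}). We know of no other proof in this generality, and the recent paper \cite{PRY} refers to theirs.

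\medskip

\textbf{An overview of the existing proof.} The argument of \cite{LGR} has three long parts. First, a coaction of the Barratt--Eccles operad $\EE$ on $\Omega\Co$ is given by a formula, which is verified through a calculus of admissible permutations and shuffles (Subsections 2.3 and 2.8 there). Second, the model structures are obtained by analysing a cylinder and a path object, defined as a pullback of coalgebras and a pushout of algebras (Sections 4 and 6). Third, the equivalences are proved with a contracting homotopy on trees (Subsections 5.2 and 7.1). For the complete adjunction, one has to show in addition that this homotopy preserves a cofree $\Omega\Co$-coalgebra, and that a certain operator is invertible on it. This is the restriction-extension method of \cite[Section 11]{LGL}.

\medskip

\textbf{Main results.} We reprove the three theorems stated in the introduction of \cite{LGR}, allowing curvature and operations of arity zero and one. Let $\kk$ be any field and let $\Co$ be a quasi-planar conilpotent curved cooperad over $\kk$.

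\begin{theoremintro}[Theorem \ref{thm:comodule}]\label{thm:A}
The dg operad $\Omega\Co$ is a left $\EE$-comodule, through a canonical morphism of dg operads $\Omega\Co\longrightarrow\EE\otimes\Omega\Co$.
\end{theoremintro}

We define this morphism by recursion, using the cone contraction of $\EE$. Its properties follow from the contraction identity, and the formula of \cite{LGR} appears on unwinding the recursion. It yields the canonical filtration of $\Co$ to which the word \textit{complete} refers.

\begin{theoremintro}[Theorems \ref{thm:model} and \ref{thm:equivalence}]\label{thm:B}
Curved $\Co$-coalgebras form a combinatorial model category in which the cofibrations are the injections and the weak equivalences are the maps that $\Omega$ sends to quasi-isomorphisms. The adjunction $\Omega\dashv\BB$ is a Quillen equivalence.
\end{theoremintro}

\begin{theoremintro}[Theorems \ref{thm:model} and \ref{thm:equivalence}]\label{thm:C}
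Complete curved $\Co$-algebras form a combinatorial model category in which the fibrations are the surjections and the weak equivalences are the maps that $\hB$ sends to quasi-isomorphisms. The adjunction $\hO\dashv\hB$ is a Quillen equivalence.
\end{theoremintro}

The main observation is that the equivalences are formal. Let $p:E\to A$ be a surjection of algebras. The pullback of $\BB p$ along any map $\BB\Omega W\to\BB A$ is again of the form $\BB q$. By its universal property, the unit $\eta:W\to\BB\Omega W$ therefore lifts against $\BB p$. So $\Omega\eta$ lifts against all fibrations, and it is a quasi-isomorphism. Reversing the arrows treats the complete adjunction.

\medskip

For the model structures, we construct no cylinder of curved coalgebras and no path object of curved algebras. A map which lifts against the injections of curved coalgebras also lifts against the injections of \textit{graded} coalgebras. There, planarity allows one to use the ordinary interval.

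\medskip

Several ingredients are borrowed. Defining chain maps from a contraction is a classical method, developed systematically by G.~Brumfiel and J.~Morgan \cite{BrM}. The adjoints of Lemma \ref{lem:forget} are modelled on the functors $G^{\pm}$ that Positselski uses for curved modules \cite{Pos}. Pullbacks of surjections along $\infty$-morphisms are familiar for homotopy algebras; see \cite{LH,Val} and \cite[Proposition 6.6]{Rog}. Lemma \ref{lem:lifting} is the usual obstruction argument for twisting morphisms. The tensor product homotopy on an associated graded object and the cone argument of Proposition \ref{prop:cof} are both used in \cite{LGR}. The steps which appear to be new are the deduction of the equivalences in Section \ref{sec:equivalence} and the use of graded lifts in Proposition \ref{prop:acyclic}.

\medskip

From \cite{LGR} we take the definitions, including those of the two adjunctions. Beyond the standard bar-cobar formalism \cite{LV,LG,LGL}, we quote only the action of $\EE$ on cochains \cite{BF} and the general categorical results stated in Appendix \ref{app}.

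\subsection*{Notations and conventions}
\begin{enumerate}
\item \textit{Modules.} Modules are $\mathbb{Z}$-graded, differentials have degree $-1$, and the Koszul sign rule applies. We write $[X,Y]$ for the internal hom. As $\kk$ is a field, tensor products commute with intersections, and the hom of two dg modules is acyclic as soon as one of them is.

\item \textit{Schur functors.} For a graded $\Sy$-module of the form $M=M_\pl\otimes\Sy$, we identify
\[
M\circ X=\bigoplus_{r\geq0}M_\pl(r)\otimes X^{\otimes r}~,\qquad X^M=\prod_{r\geq0}[M_\pl(r),X^{\otimes r}]~.
\]
For linear maps $f,H,g:X\to Y$, with $f$ and $g$ of degree $0$, we set
\[
\langle f,H,g\rangle=\sum_{a+1+b=r}f^{\otimes a}\otimes H\otimes g^{\otimes b}\quad\text{on }X^{\otimes r}~.
\]
Through these identifications it induces maps $M\circ\langle f,H,g\rangle$ and $\langle f,H,g\rangle^M$. We abbreviate the equivariant map $\langle f,H,f\rangle$ to $\langle f,H\rangle$.

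\item \textit{The interval.} Let $J$ be the normalised chain coalgebra of the $1$-simplex. Its basis consists of group-like elements $e_0,e_1$ and of an element $t$ with $dt=e_1-e_0$ and $\Delta t=e_0\otimes t+t\otimes e_1$. We set $\partial J=\kk e_0\oplus\kk e_1$.
\end{enumerate}

\section{Quasi-planar cooperads and the Barratt--Eccles operad}

This section recalls the notion of a quasi-planar cooperad, proves Theorem \ref{thm:A}, and derives from it the canonical filtration.

\subsection{Quasi-planar ladders}
Let $\Co=\II\oplus\oC$ be a conilpotent curved cooperad, with decomposition $\Delta$, coderivation $d$ and curvature $\theta:\Co\to\II$ of degree $-2$. Thus $d1=0$, $\theta d=0$ and
\begin{equation}\label{eq:curvature}
d^2=(\id\otimes\theta-\theta\otimes\id)\Delta_{(1)}~.
\end{equation}
We write $\PP=\Omega\Co$. It is the free graded operad on $s^{-1}\oC$. Its differential is determined by $d\iota+\iota d+\iota\star\iota+\theta=0$, where $\iota(c)=s^{-1}c$ and $\star$ is the convolution along $\Delta_{(1)}$.

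\begin{definition}[Quasi-planar cooperad, after \cite{LGR}]\label{def:qp}
Suppose given an isomorphism of graded cooperads $\Co\cong\Co_\pl\otimes\Sy$, with $\Co_\pl$ planar. A \textit{quasi-planar ladder} is a continuous increasing family of curved sub-cooperads $\Co^{(i)}=\Co^{(i)}_\pl\otimes\Sy$, indexed by an ordinal, with $\Co^{(0)}=\II$ and with union $\Co$, such that
\begin{enumerate}
\item[(L1)] $\Delta c-1\circ c-c\circ1\in\oC^{(i)}\circ\Co^{(i)}$ for all $c\in\oC^{(i+1)}$;
\item[(L2)] $d\,\Co_\pl^{(i+1)}\subset\Co_\pl^{(i+1)}+\Co^{(i)}$.
\end{enumerate}
Here $c\circ1$ stands for $c\circ(1,\dots,1)$. We call $\Co$ \textit{quasi-planar} if it has such a ladder.
\end{definition}

\begin{remark}
The condition $\Co^{(0)}=\II$ is a normalisation. If a ladder starts with a planar cooperad having only trivial decompositions, one puts $\II$ in front of it.
\end{remark}

From now on $\Co$ is quasi-planar.

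\subsection{The Barratt--Eccles comodule structure}
The dg module $\EE(r)$ is spanned by the simplices $(\sigma_0,\dots,\sigma_k)$ with $\sigma_i\in\Sy_r$, a simplex being zero if two consecutive entries agree. The Alexander--Whitney diagonal $\Delta_\EE$ and the augmentation $\epsilon$ make $\EE$ a Hopf operad \cite[Section 1.1]{BF}. Let $\EE_\pl$ be spanned by the simplices with $\sigma_0=1$. It is stable under partial compositions, since the first vertex of a composite is the composite of the first vertices.

\medskip

Let $X=s^{-1}\oC_\pl$. For $x\in X(r)$, write the component of $dx$ in $X\otimes\Sy\subset\PP$ as $\sum_\sigma(d_\sigma x)\cdot\sigma$, with $d_\sigma x\in X(r)$.

\begin{theorem}\label{thm:comodule}
There is a morphism of dg operads $\delta:\PP\to\EE\otimes\PP$ which is a left $\EE$-comodule structure and is given on $x\in X(r)$ by the finite sum
\[
\delta x=\sum_{k\geq0}~\sum_{\sigma_1,\dots,\sigma_k\in\Sy_r}(1,\sigma_k,\sigma_{k-1}\sigma_k,\dots,\sigma_1\cdots\sigma_k)\otimes(d_{\sigma_1}\cdots d_{\sigma_k}x)\cdot\sigma_1\cdots\sigma_k~.
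\]
\end{theorem}

\begin{proof}
Put $h(\sigma_0,\dots,\sigma_k)=(1,\sigma_0,\dots,\sigma_k)$. For any dg module $M$, let $h$ and $\epsilon$ act on the first factor of $\EE(r)\otimes M$. Then
\begin{equation}\label{eq:cone}
dh+hd=\id-(1)\otimes\epsilon~,\qquad\epsilon h=0~,\qquad\operatorname{im}h\subset\EE_\pl(r)\otimes M\subset\ker h~.
\end{equation}

Let $X^{(i)}=s^{-1}\oC_\pl^{(i)}$. For $x\in X^{(i+1)}$, conditions (L1) and (L2) give $dx-d_1x\in\Omega\Co^{(i)}$, and hence $d(d_1x)\in\Omega\Co^{(i)}$. Insert $\{x\in X^{(i+1)}\mid dx\in\Omega\Co^{(i)}\}$ between $X^{(i)}$ and $X^{(i+1)}$. We obtain a continuous well-ordered chain $(X_j)$ from $0$ to $X$ with $dX_{j+1}\subset\PP_j$, where $\PP_j$ is the suboperad generated by $X_j$.

Suppose that $\delta$ is defined on $\PP_j$, commutes with $d$ and satisfies $\epsilon\delta=\id$. Extend it to the free graded operad $\PP_{j+1}$ by
\begin{equation}\label{eq:recursion}
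\delta x=(1)\otimes x+h\,\delta(dx)~,\qquad x\in X_{j+1}~.
\end{equation}
Then $\epsilon\delta x=x$. Since $\delta(dx)$ is a cycle with $\epsilon\delta(dx)=dx$, identity \eqref{eq:cone} gives $d\delta x=\delta(dx)$. Taking unions at limit ordinals, we get a counital morphism of dg operads $\delta$ with $\delta X\subset\EE_\pl\otimes\PP$.

Suppose that the morphisms of dg operads $u=(\Delta_\EE\otimes\id)\delta$ and $v=(\id\otimes\delta)\delta$ agree on $\PP_j$, and let $x\in X_{j+1}$. Then $z=ux-vx$ is a cycle. Both $ux$ and $vx$ lie in $\EE_\pl\otimes\EE\otimes\PP$, and $\epsilon$ sends both to $\delta x$. So $hz=0$ and $\epsilon z=0$, whence $z=0$ by \eqref{eq:cone}. Thus $\delta$ is coassociative.

Finally, $\delta$ sends planar composites of elements of $X$ into $\EE_\pl\otimes\PP$, on which $h$ vanishes. So \eqref{eq:recursion} reads $\delta x=(1)\otimes x+\sum_{\sigma\neq1}h(\delta(d_\sigma x)\cdot\sigma)$. By (L2), $d_\sigma$ maps $X^{(i+1)}$ to $X^{(i)}$ for $\sigma\neq1$. The formula and its finiteness follow by induction on $i$.
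\end{proof}

\subsection{The canonical ladder}
The operadic bar construction $\BB(\EE\otimes\PP)$ is the cooperad of trees labelled by $s(\EE\otimes\PP)\oplus s^2\II$. As a graded cooperad, it comes from the planar cooperad of planar trees labelled by $s(\EE_\pl\otimes\PP)\oplus s^2\II$. Give the label $s(e\otimes p)$ the weight $1+|e|$ and the label $s^21$ the weight $1$, and add these weights over the vertices of a tree.

The morphism $\Co\to\BB(\EE\otimes\PP)$ adjoint to $\delta$ projects onto the cogenerators as $c\mapsto\pm s\delta(s^{-1}c)\pm\theta(c)s^21$. It preserves the planar parts because $\delta X\subset\EE_\pl\otimes\PP$, and it is injective because $\epsilon\delta=\id$. Let $F_n\Co$ be the preimage of the span of the trees of weight at most $n$. This is the filtration defined in \cite[Subsection 2.10]{LGR}.

\begin{proposition}
The family $(F_n\Co)_{n\geq0}$ is a quasi-planar ladder.
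\end{proposition}

\begin{proof}
The weight filtration of $\BB(\EE\otimes\PP)$ starts with $\II$ and satisfies (L1), since vertices have positive weight. The coderivation has four terms. Contracting an edge and applying the differential of $\EE$ lower the weight. Applying the differential of $\PP$ and replacing $s^21$ by the suspended unit preserve both the weight and the planar trees. So (L2) holds. Both conditions pass to the intersection with $\Co=\Co_\pl\otimes\Sy$.
\end{proof}

In the rest of the paper, $(F_n\Co)$ could be any quasi-planar ladder indexed by $\omega$. Put $F_{-1}\Co=0$ and $\gr_n\Co=F_n\Co/F_{n-1}\Co$. By (L1), every $c\in F_n\Co$ satisfies
\begin{equation}\label{eq:ladder}
\Delta c\in1\circ c+\oC\circ F_{n-1}\Co\qquad\text{and}\qquad\Delta c\in c\circ1+F_{n-1}\Co\circ\Co~.
\end{equation}
By \eqref{eq:curvature} and (L1), $\gr_n\Co$ is a dg $\Sy$-module. By (L2), its differential preserves $\gr_n\Co_\pl$.

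\section{Algebras, coalgebras, and their filtrations}

We now collect what is needed about the four categories in the two adjunctions. All four are locally presentable by Lemma \ref{lem:presentable} in the appendix.

\subsection{Algebras and coalgebras over the cobar construction}
The following standard consequence of Theorem \ref{thm:comodule} follows the pattern of \cite{BF,BM}.

\begin{proposition}\label{prop:admissible}
The categories of dg $\PP$-algebras and of dg $\PP$-coalgebras are combinatorial model categories whose weak equivalences are the quasi-isomorphisms. The fibrations of algebras are the surjections, and the cofibrations of coalgebras are the injections.
\end{proposition}

\begin{proof}
The normalised cochains of a simplicial set form an $\EE$-algebra, naturally in the simplicial set \cite{BF}. So $\kk\to J^*\to\kk\times\kk$ is a diagram of $\EE$-algebras, and its dual is a diagram of $\EE$-coalgebras. Through $\delta$, we obtain a path object $A\to J^*\otimes A\to A\times A$ for every $\PP$-algebra and a cylinder $V\oplus V\to J\otimes V\to V$ for every $\PP$-coalgebra. Every dg module is fibrant and cofibrant, so Theorem \ref{thm:transfer} applies to the forgetful functors.
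\end{proof}

\subsection{Curved coalgebras and complete curved algebras}
A \textit{graded $\Co$-coalgebra} is a coalgebra $\Delta:W\to\Co\circ W$ over the comonad $\Co\circ-$ on graded modules. We write $\oD w=\Delta w-1\circ w\in\oC\circ W$. A \textit{graded $\Co$-algebra} is an algebra $\gamma:\Lambda^\Co\to\Lambda$ over the monad $(-)^\Co$, whose unit and product we denote by $u$ and $\mu$.

These objects carry natural endomorphisms $\theta_W=(\theta\circ W)\Delta$ and $\theta_\Lambda=\gamma\,\Lambda^\theta$. By (co)associativity, \eqref{eq:curvature} gives
\begin{equation}\label{eq:theta}
\Delta\theta_W=\big(\Co\circ\langle\id,\theta_W\rangle-d_\Co^2\circ W\big)\Delta~,\qquad
\theta_\Lambda\gamma=\gamma\big(\langle\id,\theta_\Lambda\rangle^\Co-\Lambda^{d_\Co^2}\big)~.
\end{equation}
A degree $-1$ endomorphism $d$ of a graded module $Y$ induces, together with $d_\Co$, endomorphisms $d$ of $\Co\circ Y$ and of $Y^\Co$ by the Leibniz rule. Their squares are $\Co\circ\langle\id,d^2\rangle+d_\Co^2\circ Y$ and $\langle\id,d^2\rangle^\Co-Y^{d_\Co^2}$.

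\begin{definition}[Curved objects]
A \textit{curved $\Co$-coalgebra} is a graded $\Co$-coalgebra $W$ with a degree $-1$ endomorphism such that $\Delta d=d\Delta$ and $d^2=-\theta_W$. A \textit{curved $\Co$-algebra} is a graded $\Co$-algebra $\Lambda$ with a degree $-1$ endomorphism such that $\gamma d=d\gamma$ and $d^2=\theta_\Lambda$.
\end{definition}

\begin{definition}[Filtrations]
For a graded $\Co$-coalgebra $W$ and a graded $\Co$-algebra $\Lambda$, set
\[
F_nW=\Delta^{-1}(F_n\Co\circ W)~,\qquad I^n\Lambda=\gamma\big(\Lambda^{\Co/F_{n-1}\Co}\big)~,
\]
and let $\gr_nW=F_nW/F_{n-1}W$ and $\gr^n\Lambda=I^n\Lambda/I^{n+1}\Lambda$ for $n\geq0$. The algebra $\Lambda$ is \textit{complete} if $\Lambda\to\lim_n\Lambda/I^n\Lambda$ is bijective.
\end{definition}

The quotient $\Lambda/I^{n+1}\Lambda$ is the pushout of $\Lambda\leftarrow\Lambda^\Co\to\Lambda^{F_n\Co}$. So for the canonical ladder this is the qp-completeness of \cite[Subsection 3.6]{LGR}. Both filtrations are preserved by morphisms and by $d$, and $W=\bigcup_nF_nW$.

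\begin{lemma}\label{lem:separated}
A graded $\Co$-algebra $\Lambda$ is complete if and only if $\bigcap_nI^n\Lambda=0$.
\end{lemma}

\begin{proof}
We show that the map to the limit is always onto, as is known from \cite{LGL}. An element of the limit is represented by a series $\sum_n\gamma\varphi_n$ with $\varphi_n$ zero on $F_{n-1}\Co$. The sum $\varphi=\sum_n\varphi_n$ is finite on each element of $\Co$, and $\gamma\varphi-\sum_{n<N}\gamma\varphi_n\in I^N\Lambda$.
\end{proof}

Free algebras $Y^\Co$ are complete, because the elements of $I^n(Y^\Co)$ vanish on the sub-cooperad $F_{n-1}\Co$. Every dg module is a curved coalgebra with $\Delta w=1\circ w$, and a complete curved algebra with $\gamma\varphi=\varphi(1)$. We call these structures \textit{trivial}. Since $\theta(1)=0$, the largest trivial subobject of a curved coalgebra $W$ is $F_0W$, and the largest trivial quotient of a curved algebra $\Lambda$ is $\gr^0\Lambda$.

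\subsection{The associated graded objects}
The next two lemmas relate each layer of a filtration to the bottom one.

\begin{lemma}\label{lem:grcog}
Let $W$ be a curved $\Co$-coalgebra and let $n\geq0$.
\begin{enumerate}
\item One has $\oD(F_nW)\subset\oC\circ F_{n-1}W$.
\item The map $\Delta$ identifies $\gr_nW$ with a dg submodule of $\gr_n\Co\circ F_0W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in F_nW$. By coassociativity and \eqref{eq:ladder}, the image of $(\Co\circ\Delta)\Delta w$ in $\oC\circ\Co\circ W$ lies in $\oC\circ F_{n-1}\Co\circ W$, and its image in $\gr_n\Co\circ\Co\circ W$ lies in $\gr_n\Co\circ F_0\Co\circ W$. Let $M$ be $\oC$ or $\gr_n\Co$. As $\Delta$ is injective, the preimage of $M\circ F_m\Co\circ W$ under $M\circ\Delta$ is $M\circ F_mW$. This gives (1), and shows that $F_nW\to\gr_n\Co\circ W$ lands in $\gr_n\Co\circ F_0W$. This map commutes with $d$, and its kernel is $F_{n-1}W$.
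\end{proof}

\begin{lemma}\label{lem:gralg}
Let $\Lambda$ be a curved $\Co$-algebra and let $n\geq0$.
\begin{enumerate}
\item If $\varphi\in\Lambda^\Co$ vanishes on $1$ and maps to zero in $(\Lambda/I^n\Lambda)^\Co$, then $\gamma\varphi\in I^{n+1}\Lambda$.
\item The map $\gamma$ identifies $\gr^n\Lambda$ with a quotient dg module of $(\gr^0\Lambda)^{\gr_n\Co}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi\in\Lambda^\Co$ map to zero in $(\Lambda/I^m\Lambda)^\Co$. Choose a linear projector $e$ of $\Lambda$ with kernel $I^m\Lambda$, so that $e^\Co\varphi=0$. Choose a linear map $b:\Lambda\to\Lambda^{\Co/F_{m-1}\Co}$ with $\gamma b=\id-e$. Then $\gamma(ue+b)=\id$, and associativity gives
\[
\gamma\varphi=\gamma\psi~,\qquad\text{where }\psi=\mu\,(ue+b)^\Co\varphi~.
\]
A term $c_0\circ(c_1,\dots,c_r)$ of $\Delta c$ contributes nothing to $\psi(c)$ if $\varphi(c_0)=0$. It also contributes nothing if $c_1,\dots,c_r$ all lie in $F_{m-1}\Co$, for then $b$ drops out and $e^{\otimes r}\varphi(c_0)=0$.

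For (1), take $m=n$. The first half of \eqref{eq:ladder} shows that $\psi$ vanishes on $F_n\Co$.

For (2), take $m=1$. The second half of \eqref{eq:ladder} shows likewise that $\gamma\varphi\in I^{n+1}\Lambda$ whenever $\varphi$ vanishes on $F_{n-1}\Co$ and maps to zero in $(\gr^0\Lambda)^\Co$. Choose a complement of $F_n\Co_\pl$ in $\Co_\pl$. Then any element in the kernel of the surjection $\Lambda^{\Co/F_{n-1}\Co}\to(\gr^0\Lambda)^{\gr_n\Co}$ is the sum of such a $\varphi$ and of an element vanishing on $F_n\Co$. Hence $\gamma:\Lambda^{\Co/F_{n-1}\Co}\to\gr^n\Lambda$ factors through this surjection. All these maps commute with $d$.
\end{proof}

\subsection{Forgetting the pre-differential}

\begin{lemma}\label{lem:forget}
\leavevmode
\begin{enumerate}
\item The forgetful functor from curved to graded $\Co$-coalgebras has a left adjoint, which preserves injections.
\item The forgetful functor from complete curved to complete graded $\Co$-algebras has a right adjoint, which preserves surjections.
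\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a graded coalgebra $Z$, let $G^+Z=Z\oplus dZ$, where $dZ$ is a copy of $Z$ shifted by $-1$. Set $d(dz)=-\theta_Zz$ and $\Delta(dz)=d\Delta z$. Identity \eqref{eq:theta} says that $\Delta d^2=d^2\Delta$ on $Z$, so $\Delta$ commutes with $d$ on $G^+Z$. Counitality, coassociativity and the curvature condition are equalities between maps which commute with $d$ and agree on $Z$. Hence they hold.

A graded morphism $f$ from $Z$ to a curved coalgebra satisfies $d^2f=fd^2$, by naturality of $\theta_Z$. So it extends uniquely to a linear map on $G^+Z$ commuting with $d$. The extension commutes with $\Delta$, because it does so on $Z$.

(2) For a complete graded algebra $Z$, let $G^-Z=Z\oplus sZ$, with projections $\pi$ and $\pi'$ onto $Z$ of degrees $0$ and $-1$. Define $d$ and $\gamma$ by
\[
\pi d=\pi'~,\qquad\pi'd=\theta_Z\pi~,\qquad\pi\gamma=\gamma_Z\pi^\Co~,\qquad\pi'\gamma=\gamma_Z\pi^\Co d~.
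\]
By \eqref{eq:theta}, $\gamma$ commutes with $d$. A map into $G^-Z$ which commutes with $d$ is determined by its composite with $\pi$, so the axioms and the universal property follow as in (1). Both $\pi$ and $\pi'=\pi d$ send $I^nG^-Z$ into $I^nZ$, so $G^-Z$ is complete by Lemma \ref{lem:separated}.

On underlying modules, each adjoint adds a shifted copy. It therefore preserves injections and surjections.
\end{proof}

\subsection{The two bar-cobar adjunctions}
We recall the constructions of \cite{LG,LGL}, in the form used in \cite[Section 3]{LGR}. On a module of linear maps we write $\partial\alpha=d\alpha-(-1)^{|\alpha|}\alpha d$.

\medskip

For a dg $\PP$-algebra $A$, the action of the generators is a map $m:\oC\circ A\to A$ of degree $-1$. The curved coalgebra $\BB A$ is $\Co\circ A$ with the coderivation whose projection onto $A$ is $d_A+m$. For a curved coalgebra $W$, a linear map $\alpha:W\to A$ of degree $0$ is a \textit{twisting morphism} if
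\[
\MC(\alpha)=\partial\alpha+m\,(\oC\circ\alpha)\,\oD
\]
vanishes. There are natural bijections $\hom(\Omega W,A)\cong\mathrm{Tw}(W,A)\cong\hom(W,\BB A)$. The graded $\PP$-algebra $\Omega W$ is free on $W$, and the universal twisting morphism $W\to\Omega W$ is the inclusion.

\medskip

For a dg $\PP$-coalgebra $V$, the coaction of the generators is a map $\nu:V\to V^{\oC}$ of degree $-1$. The complete curved algebra $\hO V$ is $V^\Co$ with the derivation whose restriction to $V$ is $d_V-\nu$. For a complete curved algebra $\Lambda$, a linear map $\alpha:V\to\Lambda$ of degree $0$ is a \textit{twisting morphism} if
\[
\MC(\alpha)=\partial\alpha+\gamma\,\alpha^\Co\,\nu
\]
vanishes. There are natural bijections $\hom(\hO V,\Lambda)\cong\mathrm{Tw}(V,\Lambda)\cong\hom(V,\hB\Lambda)$. The graded $\PP$-coalgebra $\hB\Lambda$ is cofree on $\Lambda$, and the universal twisting morphism $\hB\Lambda\to\Lambda$ is the projection. It is onto: the graded $\PP$-coalgebra structure on $\Lambda$ in which the generators act by zero provides a section.

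\medskip

The next lemma is the classical description of $\Omega\Co$-structures by (co)derivations; compare \cite[Section 10.1]{LV}.

\begin{lemma}\label{lem:quasifree}
Let $N$ be a graded module.
\begin{enumerate}
\item A curved coalgebra with underlying graded coalgebra $\Co\circ N$ is $\BB N$ for a unique dg $\PP$-algebra structure on $N$. A map $\Co\circ q$ between bar constructions commutes with $d$ if and only if $q$ is a morphism of dg $\PP$-algebras.
\item The same holds for curved algebra structures on $N^\Co$, dg $\PP$-coalgebra structures on $N$, the functor $\hO$ and maps $q^\Co$.
\end{enumerate}
\end{lemma}

\begin{proof}
A coderivation of $\Co\circ N$ is determined by its projection $d_N+m$ onto $N$. Since $\PP$ is free, $m$ amounts to a graded $\PP$-algebra structure. View $m$ as a map $\oC\to\mathrm{End}_N$. The curvature condition projects onto the equations $d_N^2=0$ and $\partial m+m\star m+\theta=0$, and the latter says that $\PP\to\mathrm{End}_N$ commutes with the differentials. The commutator of $\Co\circ q$ with $d$ is also determined by its projection, which vanishes exactly when $q$ commutes with $d_N$ and $m$. For (2), restrict to the generators instead of projecting onto the cogenerators.
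\end{proof}

\section{Model structures on coalgebras and on complete algebras over a cooperad}\label{sec:model}

In this section we transfer the model structures of Proposition \ref{prop:admissible} along the two adjunctions.

\begin{theorem}\label{thm:model}
Let $\Co$ be a quasi-planar conilpotent curved cooperad.
\begin{enumerate}
\item Curved $\Co$-coalgebras form a combinatorial model category in which $f$ is a cofibration, or a weak equivalence, if and only if $\Omega f$ is one. The cofibrations are the injections.
\item Complete curved $\Co$-algebras form a combinatorial model category in which $f$ is a fibration, or a weak equivalence, if and only if $\hB f$ is one. The fibrations are the surjections.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:cof} identifies the cofibrations in (1) and the fibrations in (2). Proposition \ref{prop:acyclic} then verifies the hypothesis of the transfer theorem, Theorem \ref{thm:transfer}.
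\end{proof}

\subsection{Lifting twisting morphisms}
We treat two cases together. In each of them, $[S,T]$ has a complete decreasing filtration with $[S,T]^0=[S,T]$, which is stable under $\partial$.
\begin{enumerate}
\item[(I)] $S$ is a curved $\Co$-coalgebra, $T$ is a dg $\PP$-algebra, and $[S,T]^n=[S/F_{n-1}S,T]$.
\item[(II)] $S$ is a dg $\PP$-coalgebra, $T$ is a complete curved $\Co$-algebra, and $[S,T]^n=[S,I^nT]$.
\end{enumerate}

\begin{lemma}\label{lem:MC}
Let $\alpha,\alpha':S\to T$ be linear maps of degree $0$.
\begin{enumerate}
\item If $\alpha-\alpha'\in[S,T]^n$, then $\MC(\alpha)-\MC(\alpha')-\partial(\alpha-\alpha')\in[S,T]^{n+1}$.
\item If $\MC(\alpha)\in[S,T]^n$, then $\partial\MC(\alpha)\in[S,T]^{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is immediate from Lemmas \ref{lem:grcog}(1) and \ref{lem:gralg}(1). For the second, let $a$ be the graded morphism $S\to\BB T$, or $\hO S\to T$, induced by $\alpha$. Then $\partial a$ is the (co)derivation along $a$ determined by $\MC(\alpha)$, that is,
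\[
\partial a=(\Co\circ\langle\alpha,\MC(\alpha)\rangle)\Delta\quad\text{in case (I)},\qquad
\partial a=\gamma\,\langle\alpha,\MC(\alpha)\rangle^\Co\quad\text{in case (II)}.
\]
We have $\partial\partial a=d^2a-ad^2=0$, by the curvature condition and the naturality of $\theta_W$ and $\theta_\Lambda$. Projecting this identity onto $T$, or restricting it to $S$, gives respectively
\[
\partial\MC(\alpha)=-m\,(\oC\circ\langle\alpha,\MC(\alpha)\rangle)\,\oD~,\qquad
\partial\MC(\alpha)=\gamma\,\langle\alpha,\MC(\alpha)\rangle^\Co\,\nu~.
\]
The right-hand sides lie in $[S,T]^{n+1}$ by the same two lemmas.
\end{proof}

\begin{lemma}\label{lem:lifting}
Let $i:S'\to S$ be an injective morphism with cokernel $N$, and let $p:T\to T'$ be a surjective morphism with kernel $K$.
\begin{enumerate}
\item In case (I), give $N$ the quotient filtration. If $K$ is acyclic, or if all the $\gr_nN$ are, then $\Omega i$ has the left lifting property against $p$.
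\item In case (II), give $K$ the induced filtration. If $N$ is acyclic, or if all the $\gr^nK$ are, then $i$ has the left lifting property against $\hB p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We are given twisting morphisms $\alpha':S'\to T$ and $\beta:S\to T'$ with $p\alpha'=\beta i$. We need a twisting morphism $\alpha:S\to T$ with $\alpha i=\alpha'$ and $p\alpha=\beta$. Choose a linear map $\alpha_0$ satisfying these two equations. Let $L=[N,K]\subset[S,T]$ and $L^n=L\cap[S,T]^n$. By naturality, $\MC(\alpha)\in L$ for every $\alpha\in\alpha_0+L$ of degree $0$. The quotient $L^n/L^{n+1}$ is $[\gr_nN,K]$ or $[N,\gr^nK]$, so it is an acyclic dg module.

Suppose that $\alpha_n\in\alpha_0+L$ satisfies $\MC(\alpha_n)\in L^n$. By Lemma \ref{lem:MC}(2), its class in $L^n/L^{n+1}$ is a cycle, hence the class of $\partial v_n$ for some $v_n\in L^n$. By Lemma \ref{lem:MC}(1), $\alpha_{n+1}=\alpha_n-v_n$ satisfies $\MC(\alpha_{n+1})\in L^{n+1}$. The sequence $(\alpha_n)$ converges in $[S,T]$. Its limit $\alpha$ still satisfies the two equations, as $[S',T]$ and $[S,T']$ are separated. By Lemma \ref{lem:MC}(1) again, $\MC(\alpha)\in[S,T]^n$ for all $n$, so $\MC(\alpha)=0$.
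\end{proof}

\subsection{Cofibrations and fibrations}

\begin{proposition}\label{prop:cof}
A morphism $f:W\to W'$ of curved coalgebras is injective if and only if $\Omega f$ is a cofibration. A morphism $g:\Lambda\to\Lambda'$ of complete curved algebras is surjective if and only if $\hB g$ is a fibration.
\end{proposition}

\begin{proof}
The direct implications are Lemma \ref{lem:lifting}(1) with $K$ acyclic and Lemma \ref{lem:lifting}(2) with $N$ acyclic. For the converses, let $D=\kk[y]/(y^2)$ with $|y|=1$ and $dy=1$. It is an acyclic unital commutative dg algebra.

If $\Omega f$ is a cofibration, then the injection of $\Omega W$ into the acyclic $\PP$-algebra $D\otimes\Omega W$ factors through $\Omega f$. So $\Omega f$ is injective, and so is its restriction $f$. If $\hB g$ is a fibration, then the surjection from the acyclic $\PP$-coalgebra $D^*\otimes\hB\Lambda'$ onto $\hB\Lambda'$ factors through $\hB g$. So $\hB g$ is onto. Since $\hB\Lambda'\to\Lambda'$ is onto, so is $g$.
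\end{proof}

\subsection{The acyclicity conditions}
Let $Y$ be a graded $\Co$-coalgebra. Then so is $J\otimes Y$. Indeed, if $\Delta y=\sum c\otimes y_1\otimes\dots\otimes y_r$ with $c\in\Co_\pl(r)$, set
\[
\Delta(j\otimes y)=\sum\pm\,c\otimes(j_{(1)}\otimes y_1)\otimes\dots\otimes(j_{(r)}\otimes y_r)~,
\]
using the iterated coproduct of $J$, and its counit when $r=0$. The axioms hold because $J$ is coassociative and counital and the decomposition of $\Co$ is planar.

Dually, if $\Gamma$ is a complete graded $\Co$-algebra, then so is $[J,\Gamma]=J^*\otimes\Gamma$. One multiplies the factors $J^*$ in their planar order and then applies $\gamma$. It is complete since $I^n[J,\Gamma]\subset[J,I^n\Gamma]$.

Evaluation at $e_0,t,e_1$ turns a graded morphism $J\otimes Y\to Y$, or $\Gamma\to[J,\Gamma]$, into a triple $(f,H,g)$. Here $f$ and $g$ are graded endomorphisms, and respectively
\begin{equation}\label{eq:homotopy}
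\Delta H=(\Co\circ\langle f,H,g\rangle)\Delta~,\qquad H\gamma=\gamma\,\langle f,H,g\rangle^\Co~.
\end{equation}

\begin{lemma}\label{lem:homotopy}
Suppose that $Y$, or $\Gamma$, is curved and that $f$ and $g$ commute with $d$. Then $H$ preserves the filtration. If $\partial H=g-f$ holds on $F_0Y$, or on $\gr^0\Gamma$, then it holds on every $\gr_nY$, or on every $\gr^n\Gamma$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:homotopy}. Let $Q$ be $F_0Y$ or $\gr^0\Gamma$. By Lemmas \ref{lem:grcog}(2) and \ref{lem:gralg}(2), the $n$-th layer is a dg submodule of $\bigoplus_r\gr_n\Co_\pl(r)\otimes Q^{\otimes r}$, or a quotient of $\prod_r[\gr_n\Co_\pl(r),Q^{\otimes r}]$. The maps $f,H,g$ on it are induced by $f^{\otimes r}$, $\langle f,H,g\rangle$ and $g^{\otimes r}$. By (L2), each summand or factor is a tensor product or a hom of \textit{dg} modules. So it suffices to compute on $Q^{\otimes r}$, where
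\[
\partial\langle f,H,g\rangle=\langle f,g-f,g\rangle=g^{\otimes r}-f^{\otimes r}~.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:acyclic}
\leavevmode
\begin{enumerate}
\item If a morphism $p:Y\to W$ of curved coalgebras has the right lifting property against all injections, then $\Omega p$ is a quasi-isomorphism.
\item If a morphism $j:\Lambda\to\Gamma$ of complete curved algebras has the left lifting property against all surjections, then $\hB j$ is a quasi-isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Lifting against $0\to W$ gives a section $s$ of $p$. View $J\otimes Y$ as a graded coalgebra over $W$, through $p$ and the counit of $J$. We extend $(sp,\id):\partial J\otimes Y\to Y$ to a graded morphism $J\otimes Y\to Y$ over $W$, in two steps.

First, $\partial J\otimes F_0Y\to J\otimes F_0Y$ is an injection of trivial curved coalgebras. Lifting against it gives an extension to $J\otimes F_0Y$ which commutes with $d$. This defines a graded morphism on the subcoalgebra $\partial J\otimes Y+J\otimes F_0Y$. Second, by Lemma \ref{lem:forget}(1), $p$ has the right lifting property against injections of graded coalgebras. So this morphism extends to $J\otimes Y$.

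By Lemma \ref{lem:homotopy}, the idempotent $\gr_n(sp)$ is homotopic to the identity. Its cokernel $\gr_n(Y/sW)$ is therefore acyclic. By Lemma \ref{lem:lifting}(1), $\Omega s$ lifts against all fibrations. So it is a quasi-isomorphism, and so is $\Omega p$.

\medskip

(2) Lifting against $\Lambda\to0$ gives a retraction $r$ of $j$. Let $Q=\gr^0\Gamma$, and view $[J,\Gamma]$ as a graded algebra under $\Lambda$, through $j$ and the counit of $J$. We lift $(jr,\id):\Gamma\to[\partial J,\Gamma]$ to a graded morphism $\Gamma\to[J,\Gamma]$ under $\Lambda$. First lift against the surjection of trivial curved algebras $[J,Q]\to[\partial J,Q]$. Then, using Lemma \ref{lem:forget}(2), lift against the surjection of complete graded algebras
\[
[J,\Gamma]\longrightarrow[\partial J,\Gamma]\times_{[\partial J,Q]}[J,Q]~.
\]
By Lemma \ref{lem:homotopy}, the idempotent $\gr^n(jr)$ is homotopic to the identity, so its kernel $\gr^n(\ker r)$ is acyclic. By Lemma \ref{lem:lifting}(2), $\hB r$ lifts against all cofibrations. So it is a quasi-isomorphism, and so is $\hB j$.
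\end{proof}

\begin{remark}
When $d_\Co$ is not planar, the coproduct of $J\otimes Y$ need not commute with $d$. This is why the second lift is taken among graded objects.
\end{remark}

\section{The two Quillen equivalences}\label{sec:equivalence}

We finish the proofs of Theorems \ref{thm:B} and \ref{thm:C}. The three lemmas of this section do not depend on Section \ref{sec:model}, and they use the functors $\Omega$ and $\hB$ only through their universal properties. We write $\eta$ and $\varepsilon$ for the unit and the counit of either adjunction.

\begin{theorem}\label{thm:equivalence}
For the model structures of Proposition \ref{prop:admissible} and Theorem \ref{thm:model}, the adjunctions $\Omega\dashv\BB$ and $\hO\dashv\hB$ are Quillen equivalences.
\end{theorem}

\begin{proof}
They are Quillen adjunctions by construction. By Lemma \ref{lem:counit} below, $\varepsilon_A$ and $\eta_V$ are quasi-isomorphisms. So $f:W\to\BB A$ is a weak equivalence if and only if its transpose $\varepsilon_A\,\Omega f$ is one. Likewise, $g:\hO V\to\Lambda$ is a weak equivalence if and only if its transpose $(\hB g)\,\eta_V$ is one.
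\end{proof}

\subsection{Pullbacks of bar constructions}

\begin{lemma}\label{lem:pullback}
\leavevmode
\begin{enumerate}
\item Let $p:E\to A$ be a surjection of dg $\PP$-algebras. The pullback of $\BB p$ along any morphism $\BB A'\to\BB A$ is of the form $\BB q:\BB N\to\BB A'$.
\item Let $i:V\to E$ be an injection of dg $\PP$-coalgebras. The pushout of $\hO i$ along any morphism $\hO V\to\hO V'$ is of the form $\hO q:\hO V'\to\hO N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $E=A\oplus K$ as graded modules, with $K=\ker p$. The cofree functor preserves products, so among graded coalgebras $\BB p$ is the projection $(\Co\circ A)\times(\Co\circ K)\to\Co\circ A$. By Lemma \ref{lem:forget}(1), the pullback can be computed in graded coalgebras. There it is the projection $(\Co\circ A')\times(\Co\circ K)\to\Co\circ A'$, that is, $\Co\circ q$ for the projection $q:A'\oplus K\to A'$. Lemma \ref{lem:quasifree} concludes.

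(2) Write $E=V\oplus K$ as graded modules. By Lemma \ref{lem:forget}(2), the pushout can be computed in complete graded algebras. There $\hO i$ is the inclusion $V^\Co\to V^\Co\sqcup K^\Co$, so its pushout is $q^\Co$ for the inclusion $q:V'\to V'\oplus K$. Lemma \ref{lem:quasifree} concludes again.
\end{proof}

\subsection{The units and the counits}

\begin{lemma}\label{lem:unit}
For every curved coalgebra $W$, the map $\Omega\eta_W$ is an acyclic cofibration. For every complete curved algebra $\Lambda$, the map $\hB\varepsilon_\Lambda$ is an acyclic fibration.
\end{lemma}

\begin{proof}
For the first assertion, we must show by adjunction that $\eta_W$ has the left lifting property against $\BB p$ for every surjection $p:E\to A$. Let $a:W\to\BB E$ and $b:\BB\Omega W\to\BB A$ satisfy $(\BB p)a=b\eta_W$. Lemma \ref{lem:pullback} gives a pullback square
\[
\begin{tikzcd}[column sep=3pc,row sep=2pc]
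\BB N\arrow[r,"b'"]\arrow[d,"\BB q"']\arrow[dr,phantom,"\lrcorner",very near start]&\BB E\arrow[d,"\BB p"]\\
\BB\Omega W\arrow[r,"b"']&\BB A~.
\end{tikzcd}
\]
The map $(\eta_W,a):W\to\BB N$ equals $(\BB\tau)\eta_W$ for a unique morphism $\tau:\Omega W\to N$. Since $\BB(q\tau)\eta_W=\eta_W$, we have $q\tau=\id$. Then $\ell=b'\,\BB\tau$ is the required lift, because $\ell\eta_W=a$ and $(\BB p)\ell=b\,\BB(q\tau)=b$.

For the second assertion, let $i:V\to E$ be an injection. Let $a:\hO E\to\Lambda$ and $b:\hO V\to\hO\hB\Lambda$ satisfy $a\,\hO i=\varepsilon_\Lambda b$. By Lemma \ref{lem:pullback}, the pushout of $\hO i$ and $b$ consists of maps $\hO q:\hO\hB\Lambda\to\hO N$ and $b':\hO E\to\hO N$. The map $(\varepsilon_\Lambda,a):\hO N\to\Lambda$ equals $\varepsilon_\Lambda\,\hO\tau$ for a unique $\tau:N\to\hB\Lambda$, and $\tau q=\id$. So $(\hO\tau)\,b'$ is a lift, and $\hB\varepsilon_\Lambda$ has the right lifting property against all cofibrations.
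\end{proof}

\begin{lemma}\label{lem:counit}
For every dg $\PP$-algebra $A$ and every dg $\PP$-coalgebra $V$, the maps $\varepsilon_A:\Omega\BB A\to A$ and $\eta_V:V\to\hB\hO V$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:unit} and the triangle identity $(\BB\varepsilon_A)\,\eta_{\BB A}=\id$, the map $\Omega\BB\varepsilon_A$ is a quasi-isomorphism. The universal twisting morphism $\BB A\to\Omega\BB A$ restricts to a chain map on $A\subset\BB A$, since $\oD$ vanishes there. This chain map is a natural section of $\varepsilon_A$. So every morphism $f$ of dg $\PP$-algebras is a retract of $\Omega\BB f$ in dg modules. Taking $f=\varepsilon_A$ proves the first assertion.

Similarly, $\hB\hO\eta_V$ is a quasi-isomorphism, because $\varepsilon_{\hO V}\,\hO\eta_V=\id$. The composite of the universal twisting morphism $\hB\hO V\to\hO V$ with $\hO V\to\gr^0\hO V=V$ is a chain map, since the second term of $\MC$ takes values in $I^1\hO V$. It is a natural retraction of $\eta_V$. So $\eta_V$ is a retract of $\hB\hO\eta_V$ in dg modules.
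\end{proof}

\appendix
\section{Presentability and transferred structures}\label{app}

This appendix states the general results used above.

\subsection{Presentability}
Inserters and equifiers of accessible functors are accessible categories, with accessible projections \cite[Theorem 2.72 and Lemma 2.76]{AR}. An accessible category which is complete or cocomplete is locally presentable \cite[Corollary 2.47]{AR}.

\begin{lemma}\label{lem:presentable}
The categories of dg $\PP$-algebras, dg $\PP$-coalgebras, curved $\Co$-coalgebras and complete curved $\Co$-algebras are locally presentable.
\end{lemma}

\begin{proof}
The functors $M\circ-$ and $(-)^M$ on graded modules are accessible, being built from tensor products, homs out of fixed modules, sums and products. An object of any of the four categories is a graded module with structure maps between values of such functors, subject to natural equations. By Lemma \ref{lem:separated}, completeness is one more equation: the natural inclusion $\bigcap_nI^n\Lambda\to\Lambda$ is zero. Its source is accessible in $\Lambda$, as a countable limit of images of maps between accessible functors. So the four categories are obtained by inserters and equifiers, and they are accessible.

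Colimits of coalgebras and limits of algebras are computed in graded modules. A limit of complete algebras is complete by Lemma \ref{lem:separated}, since its projections preserve the filtrations.
\end{proof}

\subsection{Left and right transfers}

\begin{theorem}\label{thm:transfer}
Let $L:\mathsf{A}\rightleftarrows\mathsf{B}:R$ be an adjunction between locally presentable categories.
\begin{enumerate}
\item Suppose that $\mathsf{B}$ is a combinatorial model category. Call a map $f$ of $\mathsf{A}$ a cofibration, or a weak equivalence, if $Lf$ is one. These classes define a combinatorial model structure if every map with the right lifting property against all cofibrations is a weak equivalence. This condition holds when every object is cofibrant and every codiagonal factors as a cofibration followed by a weak equivalence.
\item Suppose that $\mathsf{A}$ is a combinatorial model category. Call a map $f$ of $\mathsf{B}$ a fibration, or a weak equivalence, if $Rf$ is one. These classes define a combinatorial model structure if every map with the left lifting property against all fibrations is a weak equivalence. This condition holds when every object is fibrant and every diagonal factors as a weak equivalence followed by a fibration.
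\end{enumerate}
\end{theorem}

For (1), see \cite[Theorem 2.23]{BHKKRS} and \cite[Theorem 2.2.1]{HKRS}. For (2), see \cite[Theorem 11.3.2]{Hir} and \cite[Sections 2.5 and 2.6]{BM}.

\end{document}
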